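\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\newtheorem{mthm}{Theorem}
\newtheorem*{defn}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Collinear nodes in $\GC_n$ sets]{Collinear nodes in $\GC_n$ sets: beyond one half in the Gasca--Maeztu problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bivariate interpolation. Gasca--Maeztu conjecture. Line arrangements. Szemer\'edi--Trotter theorem.}
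\subjclass[2020]{41A05; 41A63; 14N20; 52C10}

\begin{document}

\begin{abstract}
A $\GC_n$ set is a planar interpolation set for polynomials of degree $n$ whose fundamental polynomials are products of linear factors. Gasca and Maeztu conjectured in 1982 that such a set has $n+1$ collinear nodes. The pigeonhole principle provides $(n+3)/2$.

We prove that, in characteristic zero, every $\GC_n$ set has more than $(\frac12+c)n$ collinear nodes, for an absolute constant $c>0$. In fact, most fundamental polynomials contain a linear number of lines with this many nodes. We also show that the constant $\frac12$ cannot be improved for abstract incidence systems. The conjecture itself remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\K$ be a field of characteristic zero, let $n\ge1$, and let $\Pi_n\subset\K[x,y]$ be the space of polynomials of degree at most $n$. Its dimension is
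\[
N=\binom{n+2}{2}.
\]
A set $X\subset\K^2$ of $N$ points, called \emph{nodes}, is \emph{$n$-correct} if the evaluation map $\Pi_n\to\K^X$ is bijective. Each node $P$ then has a \emph{fundamental polynomial} $f_P\in\Pi_n$, equal to $1$ at $P$ and to $0$ at the other nodes. In one variable, the fundamental polynomials always split into linear factors. The sets for which this persists in the plane were singled out by Chung and Yao \cite{CY}.

\begin{defn}
An $n$-correct set $X$ is a \emph{$\GC_n$ set} if every $f_P$ is a product of $n$ polynomials of degree one. The node $P$ \emph{uses} a line if an equation of that line divides $f_P$.
\end{defn}

A line contains at most $n+1$ nodes, and is called \emph{maximal} if it contains exactly $n+1$. Gasca and Maeztu \cite{GM} conjectured that every $\GC_n$ set in $\R^2$ has a maximal line. This was proved for $n\le3$ in \cite{GM}, for $n=4$ by Busch \cite{Bu}, and for $n=5$ by Hakopian, Jetter and Zimmermann \cite{HJZ}. A step towards $n=6$ is made in \cite{HVV6}.

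Much is known under the assumption that the conjecture holds in all degrees up to $n$. Carnicer and Gasca \cite{CG} showed that there are then at least three maximal lines, and \cite{HV,HVVmax} describe the resulting structure in detail. We refer to \cite{dB,FS} for higher-dimensional versions and for an approach through commutative algebra.

Unconditionally, the $n$ lines used by a node cover the remaining $n(n+3)/2$ nodes, so one of them contains at least $(n+3)/2$ nodes. To our knowledge, no bound with a leading constant larger than $\frac12$ was available. Our first result, proved in Section \ref{sec:collinear}, gives one.

\begin{mthm}\label{thm:main}
There is an absolute constant $c>0$ such that, in every $\GC_n$ set, at least $99\%$ of the nodes use at least $cn$ lines containing more than $(\frac12+c)n$ nodes each. In particular, every $\GC_n$ set has more than $(\frac12+c)n$ collinear nodes.

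If $\K=\R$ and $n$ is large enough, then at least $99\%$ of the nodes use a line containing more than $(\frac12+10^{-9})n$ nodes.
\end{mthm}

This does not settle the conjecture, which predicts the leading constant $1$, and it gives no new information in small degrees. We have not optimized the constants.

Theorem \ref{thm:main} follows from an estimate for the number of nodes at which the pigeonhole bound is nearly attained. Write $k(\ell)=|X\cap\ell|$, and let $\cL_P$ be the set of lines used by $P$. We define the \emph{surplus} of $P$ as
\[
\sigma(P)=\sum_{\ell\in\cL_P}\max\Big(k(\ell)-\frac n2,\,0\Big).
\]

\begin{mthm}\label{thm:surplus}
There is an absolute constant $C$ such that, for every $\GC_n$ set $X$ and every $\eta>0$,
\[
\big|\{P\in X\mid\sigma(P)\le\eta n^2\}\big|\le C\eta^2n^2.
\]
\end{mthm}

The proof has two parts. In Section \ref{sec:distance} we show that, if $\sigma(P)\le\eta n^2$ with $\eta$ small, then only $O(\eta^2n^2)$ nodes share $51\%$ or more of their lines with $P$. In Section \ref{sec:signatures} we show that a bounded random sample of the lines of such a node usually determines more than $51\%$ of them. Comparing the two statements bounds the number of nodes of small surplus.

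The second part adapts a familiar idea from graph theory, namely that a nearly independent set in a dense graph is controlled by the neighbourhood of a small subset. This is the basis of the container method of Kleitman and Winston \cite{KW} and, with random samples, of the testing algorithms of Goldreich, Goldwasser and Ron \cite{GGR}.

The characteristic of $\K$ enters only through the Szemer\'edi--Trotter theorem, which limits the number of possible samples. Our last result, proved in Section \ref{sec:abstract}, shows that some geometric input of this kind is necessary.

\begin{mthm}\label{thm:abstract}
For every large $n$ there are a set $X$ of $\binom{n+2}{2}$ points and a family $\cB$ of subsets of $X$ such that:
\begin{enumerate}[label=\roman*)]
\item two distinct members of $\cB$ have at most one common point;
\item for every $P\in X$, the set $X\setminus\{P\}$ is a union of at most $n$ members of $\cB$;
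\item every member of $\cB$ has at most $(\frac12+o(1))n$ points.
\end{enumerate}
\end{mthm}

\section{Preliminaries and examples}\label{sec:prelim}

From here to the end of Section \ref{sec:collinear}, $X$ is a $\GC_n$ set.

\subsection{The lines used by a node}

The lines of $\cL_P$ cover $X\setminus\{P\}$ and avoid $P$. For a node $Q\ne P$, let $m_P(Q)\ge1$ be the number of these lines that pass through $Q$. We say that $Q$ is \emph{$P$-simple} if $m_P(Q)=1$. The first item of the next lemma is standard.

\begin{lemma}\label{lem:basic}
Let $P$ be a node.
\begin{enumerate}[label=\roman*)]
\item \label{b1} We have $|\cL_P|=n$, and $k(\ell)\le n+1$ for every line $\ell$.
\item \label{b2} Every subset $\cA\subset\cL_P$ satisfies $\sum_{\ell\in\cA}k(\ell)\le\frac n2|\cA|+\sigma(P)$.
\item \label{b3} We have $\sum_{Q\ne P}(m_P(Q)-1)\le\sigma(P)-\frac{3n}2$. In particular $\sigma(P)\ge\frac{3n}2$.
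\item \label{b4} There are at least $\frac{n^2}2-\sigma(P)$ nodes that are $P$-simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f_P$ has a repeated factor. Replacing one copy of it by the equation of a line through $P$ gives a non-zero element of $\Pi_n$ vanishing on $X$, which is impossible. Hence $|\cL_P|=n$. If a line $\ell$ contains a node $Q$, then $\ell\notin\cL_Q$, so the $n$ lines of $\cL_Q$ cover at most $n$ points of $\ell$. This proves \ref{b1}.

Item \ref{b2} follows from the definition of $\sigma(P)$. Applying it to $\cA=\cL_P$, we get
\[
\sum_{Q\ne P}(m_P(Q)-1)=\sum_{\ell\in\cL_P}k(\ell)-\frac{n(n+3)}2\le\sigma(P)-\frac{3n}2,
\]
which is \ref{b3}. It follows that at most $\sigma(P)$ of the $N-1\ge n^2/2$ nodes other than $P$ fail to be $P$-simple, and \ref{b4} holds.
\end{proof}

\begin{example}
Take $n+2$ lines, no two parallel and no three concurrent. Their intersection points form a $\GC_n$ set, the \emph{natural lattice} of \cite{CY}. Each node uses the $n$ lines that do not contain it. These are all maximal, so every node has surplus $n(n+2)/2$.
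\end{example}

\begin{example}
The \emph{principal lattice} consists of the pairs $(i,j)$ of non-negative integers with $i+j\le n$. The node $P=(0,0)$ uses the lines $x+y=s$ for $1\le s\le n$, and these contain $2,3,\dots,n+1$ nodes. Here all other nodes are $P$-simple, and the lines of $\cL_P$ contain exactly $(n+3)/2$ nodes on average. The surplus of $P$ is nevertheless $n^2/8+O(n)$, because the nodes are unevenly distributed among the lines.
\end{example}

\begin{definition}
Given $\eta>0$, a node $P$ is \emph{$\eta$-lean} if $\sigma(P)\le\eta n^2$.
\end{definition}

By Lemma \ref{lem:basic}, the existence of an $\eta$-lean node implies
\begin{equation}\label{eq:etan}
\eta n\ge\frac32.
\end{equation}

\subsection{Rich lines}

We call a line \emph{rich} if it contains at least $0.49n$ nodes. To count rich lines we use the following forms of the Szemer\'edi--Trotter theorem \cite{ST}.

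\begin{theorem}\label{thm:ST}
Let $I$ be the number of incidences between $N$ points and $M$ lines.
\begin{enumerate}[label=\roman*)]
\item \textup{(T\'oth \cite{To}, Zahl \cite{Za})} There is an absolute constant $C_0$ such that, in $\C^2$,
\[
I\le C_0\big((NM)^{2/3}+N+M\big).
\]
\item \textup{(Ackerman \cite{Ac})} In $\R^2$ one has $I\le2.44\,(NM)^{2/3}+N+M$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:rich}
There are absolute constants $A\ge1$ and $n_0\ge100$ such that, for $n\ge n_0$, there are at most $An$ rich lines. If $\K=\R$ and $n$ is large enough, there are at most $35n$ rich lines.
\end{lemma}

\begin{proof}
For $n\ge100$ a rich line is spanned by nodes. The field generated by the coordinates of the nodes embeds in $\C$, so we may count rich lines in $\C^2$. Let $\mu n$ be their number, and take $n_0\ge100$ with $0.09n_0\ge C_0$. For $n\ge n_0$ we have $N\le n^2$, and Theorem \ref{thm:ST} gives
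\[
0.49\mu n^2\le C_0\big(\mu^{2/3}n^2+n^2+\mu n\big).
\]
Therefore $0.4\mu\le C_0(\mu^{2/3}+1)$, which bounds $\mu$ by an absolute constant.

Now let $\K=\R$ and suppose that we can choose $35n$ rich lines. Since $N=(\frac12+o(1))n^2$, we obtain
\[
17.15\,n^2\le\big(2.44\cdot17.5^{2/3}+0.5+o(1)\big)n^2.
\]
As $2.44\cdot17.5^{2/3}+0.5<17$, this fails for large $n$.
\end{proof}

\section{The distance between two nodes}\label{sec:distance}

We compare two nodes through the lines they use, setting
\[
d(P,P')=|\cL_P\setminus\cL_{P'}|=|\cL_{P'}\setminus\cL_P|.
\]
In this section we show that a lean node has few neighbours, even at distance as large as $0.49n$.

\subsection{A gap in the distances}

\begin{lemma}\label{lem:gap}
Let $P\ne P'$ be nodes and put $e=d(P,P')$. Then
\[
e\Big(\frac n2-e\Big)\le\sigma(P).
\]
In particular, if $P$ is $\eta$-lean with $\eta\le10^{-4}$ and if $e\le0.49n$, then $e+1\le3\eta n$.
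\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, the $n-e$ lines of $\cL_P\cap\cL_{P'}$ contain at most $(n-e)n/2+\sigma(P)$ nodes. Apart from $P$ and $P'$, every remaining node is the intersection of a line of $\cL_P\setminus\cL_{P'}$ with a line of $\cL_{P'}\setminus\cL_P$. Hence
\[
\frac{n^2}2+2\le N\le\frac{(n-e)n}2+\sigma(P)+e^2+2,
\]
and the first claim follows.

For the second claim put $z=e/n$, so that $z(\frac12-z)\le\eta$. On the interval $[0.01,0.49]$ we have $z(\frac12-z)\ge0.0049>\eta$. Thus $z<0.01$, and consequently $z\le\eta/0.49$. By \eqref{eq:etan},
\[
e+1\le\Big(\frac1{0.49}+\frac23\Big)\eta n\le3\eta n.\qedhere
\]
\end{proof}

\subsection{The neighbours of a lean node}

\begin{proposition}\label{prop:ball}
Let $P$ be an $\eta$-lean node, with $\eta\le10^{-4}$. Then the set
\[
B(P)=\{P'\in X\mid d(P,P')\le0.49n\}
\]
has at most $22\eta^2n^2$ elements.
\end{proposition}

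\begin{proof}
Consider the lines of $P$ that some neighbour does not use:
\[
\cD=\bigcup_{P'\in B(P)}(\cL_P\setminus\cL_{P'}),\qquad a=|\cD|.
\]
We claim that a line $\ell\in\cD$ contains at most $3\eta n$ nodes that are $P$-simple. Choose $P'\in B(P)$ with $\ell\notin\cL_{P'}$, and let $Q\ne P'$ be a $P$-simple node on $\ell$. Some line of $\cL_{P'}$ passes through $Q$. It differs from $\ell$, so it does not belong to $\cL_P$. Each line of $\cL_{P'}\setminus\cL_P$ meets $\ell$ at most once, so there are at most $d(P,P')$ such nodes $Q$. Allowing for $P'$ itself, we obtain the claim from Lemma \ref{lem:gap}.

Next we count all the $P$-simple nodes. Items \ref{b2} and \ref{b4} of Lemma \ref{lem:basic} give
\[
\frac{n^2}2-\eta n^2\le3\eta n\,a+\frac{(n-a)n}2+\eta n^2,
\]
and so
\[
a\le\frac{2\eta n}{\frac12-3\eta}\le4.1\,\eta n.
\]

Finally, let $P'\in B(P)\setminus\{P\}$. At least one line of $\cL_P$ passes through $P'$. No such line is used by $P'$, so all of them lie in $\cD$. Therefore $P'$ is either a $P$-simple node on a line of $\cD$, or the intersection of two lines of $\cD$. Using \eqref{eq:etan} again, we conclude that
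\[
|B(P)|\le1+3\eta n\,a+\frac{a^2}2\le\Big(\frac49+12.3+8.41\Big)\eta^2n^2\le22\eta^2n^2.\qedhere
\]
\end{proof}

\section{Signatures of lean nodes}\label{sec:signatures}

The goal of this section is the following explicit estimate.

\begin{theorem}\label{thm:explicit}
Let $n\ge100$ and $A\ge1$, and assume that there are at most $An$ rich lines. Let $t$ be a positive integer and let $\eta>0$, with
\begin{equation}\label{eq:param}
A\cdot0.53^t\le0.12,\qquad At\eta\le3.5\cdot10^{-7}.
\end{equation}
Then the number of $\eta$-lean nodes is at most
\[
44\Big(\frac A{0.99}\Big)^t\eta^2n^2.
\]
\end{theorem}

We keep these hypotheses throughout the section and write \emph{lean} for $\eta$-lean. Note that \eqref{eq:param} forces $\eta\le5\cdot10^{-5}$, so Proposition \ref{prop:ball} applies.

\subsection{A graph on the rich lines}

The lines used by a lean node meet each other at few nodes. However, a single node lying on many of them could account for many intersecting pairs, so we first discard such nodes. Put
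\[
\rho=4\cdot10^4A.
\]
We call a node \emph{plain} if it lies on at most $\rho$ rich lines. The rich lines have at most $An(n+1)\le2An^2$ incidences with $X$. Hence the number of nodes that are not plain is at most
\begin{equation}\label{eq:plain}
\frac{2An^2}\rho=5\cdot10^{-5}n^2.
\end{equation}

Let $\cR$ be the set of lines containing at least $0.49n$ plain nodes. These lines are rich, so $|\cR|\le An$. We say that two distinct lines of $\cR$ are \emph{linked} if they meet at a plain node. This defines a graph on $\cR$ which does not depend on the choice of a node. For a node $P$ we set
\[
\cG_P=\cL_P\cap\cR.
\]

\begin{lemma}\label{lem:graph}
Let $P$ be a lean node.
\begin{enumerate}[label=\roman*)]
\item \label{g1} We have $|\cL_P\setminus\cG_P|\le0.01n$.
\item \label{g2} Every line of $\cR\setminus\cL_P$ is linked to at least $0.47n$ lines of $\cG_P$.
\item \label{g3} There are at most $\rho\eta n^2$ ordered pairs of linked lines in $\cG_P$.
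\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=|\cL_P\setminus\cG_P|$. The plain nodes other than $P$ are covered by $\cL_P$, and a line outside $\cR$ contains fewer than $0.49n$ of them. By \eqref{eq:plain} and Lemma \ref{lem:basic},
\[
\Big(\frac12-5\cdot10^{-5}\Big)n^2\le0.49\,nb+\frac{(n-b)n}2+\eta n^2.
\]
Thus $0.01b\le(\eta+5\cdot10^{-5})n\le10^{-4}n$, which proves \ref{g1}.

Let $\ell\in\cR\setminus\cL_P$. It contains at least $0.49n-1$ plain nodes other than $P$. Choose a line of $\cL_P$ through each of them. The chosen lines are pairwise distinct, since $\ell\notin\cL_P$. By \ref{g1}, at least $0.48n-1\ge0.47n$ of them belong to $\cG_P$, and these are linked to $\ell$. This proves \ref{g2}.

For a plain node $Q\ne P$, let $g(Q)$ be the number of lines of $\cG_P$ through $Q$. Then $g(Q)\le\rho$ and $g(Q)\le m_P(Q)$. By Lemma \ref{lem:basic}, the number of ordered pairs in \ref{g3} is
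\[
\sum_{\substack{Q\ne P\\ Q\text{ plain}}}g(Q)\big(g(Q)-1\big)\le\rho\sum_{Q\ne P}\big(m_P(Q)-1\big)\le\rho\eta n^2.\qedhere
\]
\end{proof}

\subsection{Signatures}

Let $P$ be a lean node and let $S=(s_1,\dots,s_t)\in\cG_P^{\,t}$, repetitions being allowed. One may try to recover $\cG_P$ from $S$ by keeping the lines of $\cR$ that are linked to no $s_i$. The two kinds of error are counted by
\begin{align*}
U_P(S)&=\big|\{\ell\in\cR\setminus\cL_P\mid\ell\text{ is linked to no }s_i\}\big|,\\
V_P(S)&=\big|\{\ell\in\cG_P\mid\ell\text{ is linked to some }s_i\}\big|.
\end{align*}

\begin{definition}
A \emph{signature} of a lean node $P$ is a tuple $S\in\cG_P^{\,t}$ such that $U_P(S)\le0.3n$ and $V_P(S)\le0.15n$.
\end{definition}

\begin{lemma}\label{lem:many}
Every lean node has at least $\frac12(0.99n)^t$ signatures.
\end{lemma}

\begin{proof}
Let $P$ be lean. By Lemma \ref{lem:graph} we have $0.99n\le|\cG_P|\le n$. Choose $s_1,\dots,s_t$ independently and uniformly in $\cG_P$.

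By item \ref{g2} of that lemma, a given line of $\cR\setminus\cL_P$ is linked to each $s_i$ with probability at least $0.47$. By \eqref{eq:param},
\[
\mathbb E\,U_P(S)\le An\cdot0.53^t\le0.12n.
\]
By item \ref{g3}, the expected number of lines of $\cG_P$ linked to $s_i$ is at most $\rho\eta n^2/(0.99n)$. Since \eqref{eq:param} gives $t\rho\eta\le0.014$, we get
\[
\mathbb E\,V_P(S)\le\frac{t\rho\eta}{0.99}\,n\le0.015n.
\]
Markov's inequality shows that $U_P(S)>0.3n$ with probability at most $0.4$, and that $V_P(S)>0.15n$ with probability at most $0.1$. So at least half of the elements of $\cG_P^{\,t}$ are signatures of $P$.
\end{proof}

\begin{lemma}\label{lem:shared}
If two lean nodes $P$ and $P'$ have a common signature, then $d(P,P')\le0.46n$.
\end{lemma}

\begin{proof}
Let $S$ be the common signature. A line $\ell\in\cL_{P'}\setminus\cL_P$ falls into one of three cases.
\begin{enumerate}[label=\alph*)]
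\item It does not belong to $\cG_{P'}$. By Lemma \ref{lem:graph}, there are at most $0.01n$ such lines.
\item It belongs to $\cG_{P'}$ and is linked to some $s_i$. There are at most $V_{P'}(S)\le0.15n$ such lines.
\item It belongs to $\cG_{P'}$ and is linked to no $s_i$. Then $\ell\in\cR\setminus\cL_P$, so there are at most $U_P(S)\le0.3n$ such lines.
\end{enumerate}
Adding the three bounds gives the result.
\end{proof}

\subsection{Counting lean nodes}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\nu$ be the number of lean nodes. We count the pairs $(P,S)$ in which $P$ is lean and $S$ is a signature of $P$. By Lemma \ref{lem:many}, there are at least $\frac\nu2(0.99n)^t$ such pairs.

On the other hand, every signature lies in $\cR^t$, a set with at most $(An)^t$ elements. Suppose that $S$ is a signature of a lean node $P$. By Lemma \ref{lem:shared}, all lean nodes with signature $S$ belong to $B(P)$, and Proposition \ref{prop:ball} shows that there are at most $22\eta^2n^2$ of them. Therefore
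\[
\frac\nu2(0.99n)^t\le(An)^t\cdot22\eta^2n^2,
\]
which is the required inequality.
\end{proof}

\section{Collinear nodes}\label{sec:collinear}

We now combine Theorem \ref{thm:explicit} with the bound on the number of rich lines.

\subsection{Fields of characteristic zero}

\begin{proof}[Proof of Theorem \ref{thm:surplus}]
Take $A$ and $n_0$ from Lemma \ref{lem:rich}. Fix a positive integer $t$ with $A\cdot0.53^t\le0.12$, and put $\eta_0=3.5\cdot10^{-7}/(At)$. All these constants are absolute. We may assume that there is at least one $\eta$-lean node, so that \eqref{eq:etan} holds.

If $n\ge n_0$ and $\eta\le\eta_0$, then Theorem \ref{thm:explicit} applies. If $\eta>\eta_0$, the total number of nodes is
\[
N\le3n^2\le3\eta_0^{-2}\eta^2n^2.
\]
If $n<n_0$, then $N\le3n_0^2\le3n_0^2\eta^2n^2$ by \eqref{eq:etan}. The theorem therefore holds with
\[
C=\max\big(44(A/0.99)^t,\ 3\eta_0^{-2},\ 3n_0^2\big).\qedhere
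\]
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
Fix $\eta>0$ with $C\eta^2\le1/200$. Since $N>n^2/2$, Theorem \ref{thm:surplus} shows that at least $99\%$ of the nodes satisfy $\sigma(P)>\eta n^2$.

Let $P$ be such a node, and let $h$ be the number of lines $\ell\in\cL_P$ with $k(\ell)>(\frac12+\frac\eta2)n$. Each of these contributes at most $\frac n2+1\le\frac{3n}2$ to $\sigma(P)$, and every other line of $\cL_P$ contributes at most $\frac{\eta n}2$. Hence
\[
\eta n^2<\frac{3n}2\,h+\frac{\eta n^2}2,
\]
so that $h>\eta n/3$. We may thus take $c=\eta/3$.
\end{proof}

\subsection{The real plane}

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
Let $\K=\R$ and let $n$ be large. By Lemma \ref{lem:rich} we may take $A=35$ in Theorem \ref{thm:explicit}. The values $t=9$ and $\eta=10^{-9}$ satisfy \eqref{eq:param}, because
\[
35\cdot0.53^9<0.116,\qquad35\cdot9\cdot10^{-9}=3.15\cdot10^{-7}.
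\]
As $35/0.99<36$, the number of $\eta$-lean nodes is at most
\[
44\cdot36^9\cdot10^{-18}\,n^2<0.0045\,n^2<\frac N{100}.
\]
Every other node $P$ has $\sigma(P)>10^{-9}n^2$. One of the $n$ lines of $\cL_P$ then satisfies $k(\ell)-\frac n2>10^{-9}n$.
\end{proof}

\section{Abstract incidence systems}\label{sec:abstract}

Covering all points but one by few lines makes sense in any point-line geometry; see Blokhuis, Brouwer and Sz\H{o}nyi \cite{BBS} for this general problem. In this last section we show that the analogue of Theorem \ref{thm:main} is false in that generality. The examples are obtained by deleting incidences from a finite affine plane.

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Let $q$ be the largest prime not exceeding $n-2\lceil\sqrt n\,\rceil$. By the prime number theorem, $q=(1-o(1))n$. Put
\[
b=\lceil\sqrt q\,\rceil,\qquad w=\lceil N/q\rceil=\Big(\frac12+o(1)\Big)n.
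\]
For large $n$ we have $b\le w\le q$. Choose a set $W\subset\F_q$ with $w$ elements, and a set $X\subset W\times\F_q$ with $N$ elements.

Partition $W$ into $\lceil w/b\rceil$ parts and $\F_q$ into $\lceil q/b\rceil$ parts, each of size at most $b$. The products of these parts, which we call \emph{boxes}, partition $W\times\F_q$. There are $(\frac12+o(1))q$ boxes. For large $n$ we can therefore assign to the boxes $Y$ pairwise distinct non-zero slopes $s(Y)\in\F_q$.

Let $\cB$ consist of the non-empty sets of the following two kinds, where $Y$ runs over the boxes:
\begin{enumerate}[label=\alph*)]
\item $(X\cap\ell)\setminus Y$, where $\ell\subset\F_q^2$ is a line of slope $s(Y)$;
\item $X\cap\ell\cap Y$, where $\ell\subset\F_q^2$ is a horizontal or vertical line.
\end{enumerate}
Two distinct members of $\cB$ are contained either in distinct lines of $\F_q^2$ or in distinct boxes, so they have at most one common point. Members of the first kind have at most $w$ points, and members of the second kind have at most $b$. This gives the first and third properties.

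Now let $P\in X$, and let $Y$ be the box containing $P$. The members of the first kind attached to $Y$ number at most $q$, and their union is $X\setminus Y$. Every point of $X\cap Y$ other than $P$ lies in a row or a column of $Y$ that avoids $P$, and there are at most $2(b-1)$ such rows and columns. Hence $X\setminus\{P\}$ is a union of at most $q+2(b-1)\le n$ members of $\cB$.
\end{proof}

\begin{remark}
In this construction each box $Y$ contributes about $n$ members of size about $n/2$. The number of such members is thus of order $n^2$, whereas in characteristic zero Lemma \ref{lem:rich} allows only $O(n)$ rich lines.
\end{remark}

\end{document}
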